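\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title{On minimizers in the four-dimensional liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that round balls uniquely minimize the energy per unit volume in the Coulomb liquid drop model on $\RR^4$, and that every sufficiently large volume splits into equal balls. In every dimension $n\geq 3$ we determine the least energy per unit volume to within $4\%$.
\end{abstract}

\maketitle

\section{Introduction}

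Fix $n\geq 3$. The liquid drop energy of a measurable set $\Omega\subset\RR^n$ is
\[
\cE(\Omega):=P(\Omega)+D(\Omega),\qquad D(\Omega):=\frac12\iint_{\Omega\times\Omega}\frac{dxdy}{|x-y|^{n-2}},
\]
where $P$ denotes perimeter. When $n=3$ this is Gamow's model of the nucleus \cite{Gamow}; see \cite{CMT} for a survey. We study the two quantities
\[
E(V):=\inf_{|\Omega|=V}\cE(\Omega),\qquad e_*:=\inf_{V>0}\frac{E(V)}{V}.
\]

Write $b(V)$ for the energy of a round ball of volume $V$, and define $V_*$ by $b(V_*)=2b(V_*/2)$. Beyond this volume, one ball has more energy than two distant balls of half the volume. To allow for such splitting, call a finite collection $\Omega_1,\dots,\Omega_k$ of sets of positive volume a \emph{generalized minimizer} of volume $V$ if $\sum|\Omega_i|=V$ and $\sum\cE(\Omega_i)=E(V)$ (cf.\ \cite{KMN}). The following picture has been proposed (cf.\ \cite{CP,FL,KMN,CMT,FN}).

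\begin{conj}\label{conj}\,
\begin{enumerate}[label=(\alph*)]
\item Round balls are the only minimizers for $V\leq V_*$, and there are no minimizers for $V>V_*$.
\item The infimum $e_*$ is attained by a round ball.
\item Generalized minimizers consist of round balls of equal radii.
\end{enumerate}
\end{conj}

For $n=3$, Chodosh--Ruohoniemi \cite{CR} proved that balls minimize for $V\leq 1\approx 0.28V_*$, and Chodosh--Gianocca \cite{CG} recently proved (a) and (b). The proof in \cite{CG} applies the Gauss--Bonnet theorem to level surfaces, which restricts it to $\RR^3$.

Our main result proves (b), the question of Frank--Lieb \cite{FL}, in $\RR^4$.

\begin{theo}\label{theo:main}
If $\Omega\subset\RR^4$ is measurable and $0<|\Omega|<\infty$, then
\begin{equation}\label{eq:sharp}
|\Omega|^3\leq\frac{3}{16\pi^2}P(\Omega)^2D(\Omega),
\end{equation}
with equality exactly for round balls. Equivalently, $e_*=(36\pi^2)^{\frac13}$, and this value is attained only by round balls of volume
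\[
V_0:=3(6/\pi^2)^{\frac13}\approx 2.54.
\]
\end{theo}

In $\RR^4$ we have $V_*\approx3.58$, so $V_0\approx0.71V_*$. Because \eqref{eq:sharp} holds for sets of any size, it also settles (c) for all large volumes.

\begin{theo}\label{theo:structure}
Let $n=4$. There are $\delta>0$ and $V_1<\infty$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $V\leq V_0+\delta$, the round ball is the unique minimizer of volume $V$.
\item Suppose that $V\geq V_1$, or that $|V-mV_0|\leq\delta$ for some integer $m\geq1$. Then generalized minimizers of volume $V$ exist, each consists of round balls of equal radii, and
\begin{equation}\label{eq:profile}
E(V)=\min_{k\geq1}k\,b(V/k).
\end{equation}
\end{enumerate}
\end{theo}

To our knowledge, these are the first exact determinations of $e_*$, and of $E(V)$ for large $V$, for the Coulomb kernel in a dimension other than three.

The method loses little in the remaining dimensions. Let $\omega$ be the volume of the unit ball of $\RR^n$, let $\sigma=n\omega$ be its perimeter, and set $e_B:=\min_V b(V)/V$.

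\begin{theo}\label{theo:all-n}\,
\begin{enumerate}[label=(\roman*)]
\item For $n\geq3$, every measurable $\Omega\subset\RR^n$ of finite volume satisfies
\begin{equation}\label{eq:all-n}
P(\Omega)^2D(\Omega)\geq\tfrac89(n-1)\sigma|\Omega|^3.
\end{equation}
Equivalently,
\[
\left(1-\frac{(n-4)^2}{9n^2}\right)e_B^3\leq e_*^3\leq e_B^3.
\]
\item For $n\geq4$, the ball $B_R$ is the unique minimizer of its volume whenever $\omega R^3\leq\frac{2(n-1)}{n-2}$.
\end{enumerate}
\end{theo}

In particular $e_*>0.998\,e_B$ for $n=5$, and $e_*>0.96\,e_B$ for every $n\geq 3$.

\subsection{A bound for the Lagrange multiplier}
A minimizer satisfies $H+v_\Omega=\lambda$ along its boundary, where $v_\Omega$ is the Newtonian potential. The estimate behind Theorem \ref{theo:main} is (see Proposition \ref{prop:lambda})
\begin{equation}\label{eq:lambda}
\lambda^2P(\Omega)\geq4(n-1)\sigma|\Omega|.
\end{equation}

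To prove it we integrate the Euler--Lagrange equation against the equilibrium measure of $\Omega$. This idea, and its combination with the scaling identity for $\lambda$, are due to Chodosh--Gianocca \cite{CG}. Section \ref{sec:round} also follows their argument. In place of their Gauss--Bonnet estimate we use an inequality of Agostiniani--Mazzieri \cite{AM}, which holds in every dimension.

The new point is that the resulting bound does not deteriorate as $|\Omega|\to\infty$, since it involves only $\lambda$ and the ratio $P(\Omega)/|\Omega|$. It is an equality for the ball with $\omega R^3=n-1$, whereas the ball with least energy per unit volume has $\omega R^3=\frac{n+2}2$. These two balls coincide when $n=4$.

\subsection{Other results concerning Conjecture \ref{conj}}
\begin{enumerate}
\item In all dimensions, balls were known to minimize for sufficiently small volumes \cite{KM,Julin,BC,FFMMM}. Frank--Nam \cite{FN} proved that minimizers exist for all $V\leq V_*$.
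\item Nonexistence for large volumes was proved for $n=3$ in \cite{KM,LO,FKN} and for $n=4$ in \cite{FN}.
\item Non-sharp inequalities of the form \eqref{eq:all-n} appear in \cite{KM} and, with explicit constants for $n=3$, in \cite{KMN,CR}.
\item Sharp results for other kernels have been obtained in $\RR^3$ for Riesz exponents close to the Coulomb one \cite{GZ}, and in the plane \cite{Planar}.
\end{enumerate}

\subsection{Remarks}
\begin{enumerate}
\item We do not prove all of Conjecture \ref{conj} in $\RR^4$. Parts (a) and (c) remain open for the volumes in $(V_0+\delta,V_1)$ that are not close to a multiple of $V_0$. The constants $\delta$ and $V_1$ come from a compactness argument and are not explicit.
\item For those volumes, \eqref{eq:profile} is correct to within $1\%$. Indeed, choosing $k$ with $V/k\in[V_*/2,V_*]$ gives
\[
e_*V\leq E(V)\leq k\,b(V/k)\leq \frac{b(V_*)}{V_*}V<1.008\,e_*V.
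\]
\item Our argument discards the perimeter of any cavities. The bound in Theorem \ref{theo:all-n}(ii) says exactly that the potential at the center of the ball is at most $\lambda$. Beyond it, a small central cavity would lower the energy if its perimeter were not counted. We therefore expect that (a) for $n=4$, and the exact value of $e_*$ for $n\geq5$, require an additional idea.
\end{enumerate}

\subsection{Organization}
Section \ref{sec:ball} records the energy of a ball. Section \ref{sec:min} collects the known facts about minimizers that we use. In Section \ref{sec:cap} we prove \eqref{eq:lambda}. Theorems \ref{theo:main} and \ref{theo:all-n}(i) are proved in Section \ref{sec:binding}, Theorem \ref{theo:all-n}(ii) in Section \ref{sec:round}, and Theorem \ref{theo:structure} in Section \ref{sec:large}. Appendix \ref{app} deals with singular minimizers and is needed only for $n\geq8$.

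\section{The Newtonian potential}\label{sec:ball}

The Newtonian potential
\[
v_\Omega(x):=\int_\Omega\frac{dy}{|x-y|^{n-2}}
\]
solves $-\Delta v_\Omega=(n-2)\sigma\chi_\Omega$, and $D(\Omega)=\frac12\int_\Omega v_\Omega$.

\begin{lemm}\label{lemm:ball}
Let $V=|B_R|$ and $z=\omega R^3$. Then
\[
D(B_R)=\frac{z}{n+2}P(B_R),\qquad b'(V)=\frac{n-1+z}{R}.
\]
The ratio $b(V)/V$ is strictly decreasing for $z\leq\frac{n+2}2$ and strictly increasing for $z\geq\frac{n+2}{2}$. Its minimum satisfies
\[
e_B^3=\frac{27n^2\sigma}{4(n+2)}.
\]
\end{lemm}

\begin{proof}
By Newton's theorem, $v_{B_R}=\omega R^2$ on $\partial B_R$. Solving the Poisson equation gives $v_{B_R}=\frac\omega2(nR^2-(n-2)|x|^2)$ in $B_R$, so $D(B_R)=\frac n{n+2}\omega^2R^{n+2}$. Hence
\[
\frac{b(V)}V=\frac nR+\frac{n\omega}{n+2}R^2,
\]
and the remaining claims follow by differentiation.
\end{proof}

For $n=4$ we have $\omega=\pi^2/2$. Thus $e_B^3=36\pi^2$, and the minimum occurs at $z=3$, that is, at $V=V_0$.

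We will also use the following identity (cf.\ \cite[Remark 3.6]{FL}). If $\Omega$ has finite perimeter and $0<|\Omega|<\infty$, then AM-GM gives
\begin{equation}\label{eq:scale}
\min_{t>0}\frac{\cE(t\Omega)}{|t\Omega|}=\min_{t>0}\frac{t^{-1}P(\Omega)+t^2D(\Omega)}{|\Omega|}=\left(\frac{27P(\Omega)^2D(\Omega)}{4|\Omega|^3}\right)^{\frac13}.
\end{equation}
The minimum is attained at $t=1$ if and only if $P(\Omega)=2D(\Omega)$. In particular, the infimum of $P^2D/|\Omega|^3$ over all such sets is $\frac4{27}e_*^3$.

\section{Minimizers and the first variation of energy}\label{sec:min}

A \emph{minimizer} is a set with $0<|\Omega|<\infty$ and $\cE(\Omega)=E(|\Omega|)$. We identify sets that differ by a null set, and uniqueness is always up to translation.

The function $E$ is continuous, since $V^{-\frac{n-1}n}E(V)$ is a concave function of $V^{\frac3n}$ by scaling. Placing sets far apart shows that $E(V+V')\leq E(V)+E(V')$. We use the following published results.

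\begin{enumerate}[label=(M\arabic*)]
\item\label{M:exist} If $E(V)<E(V')+E(V-V')$ for all $V'\in(0,V)$, then a minimizer of volume $V$ exists \cite[Theorem 3.1]{FL}. A minimizer exists for every $V\leq V_*$ \cite[Theorem 1]{FN}.
\item\label{M:reg} A minimizer is bounded and almost minimizes perimeter. Its boundary is a $C^{3,\alpha}$ hypersurface away from a closed singular set. This set is empty for $n\leq7$ and has Hausdorff dimension at most $n-8$ in general \cite[Theorem 2.7]{BC}.
\item\label{M:diam} Minimizers whose volumes lie in a compact subset of $(0,\infty)$ have uniformly bounded diameters \cite[Lemma 7.2]{KM}.
\item\label{M:non} For $n=4$, there is $V_N<\infty$ such that no minimizer has volume larger than $V_N$ \cite{FN}.
\item\label{M:loc} Suppose that the second variation at a ball $B$ is positive definite on the mean zero functions orthogonal to translations. Then $\cE(\Omega)\geq\cE(B)$ whenever $|\Omega|=|B|$ and $|\Omega\triangle B|$ is sufficiently small \cite{BC} (see also \cite{FFMMM}).
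\end{enumerate}

Throughout, $\nu$ is the outward unit normal and $H$ is the sum of the principal curvatures. The next lemma is standard (cf.\ \cite{CR,CG} for $n=3$).

\begin{lemm}\label{lemm:first-var}
A minimizer $\Omega$ satisfies $H+v_\Omega=\lambda$ on the regular part of $\partial\Omega$, where
\begin{equation}\label{eq:virial}
n\lambda|\Omega|=(n-1)P(\Omega)+(n+2)D(\Omega)=(n+2)\cE(\Omega)-3P(\Omega).
\end{equation}
\end{lemm}

\begin{proof}
By the Lagrange multiplier rule, there is $\lambda$ such that $\cE-\lambda|\cdot|$ is stationary at $\Omega$ along the flow of every smooth compactly supported vector field. Fields supported near a regular point give the equation. A field that equals $x$ near $\overline\Omega$ gives \eqref{eq:virial}, because $P$, $D$ and the volume are homogeneous of degrees $n-1$, $n+2$ and $n$.
\end{proof}

We do not assume that $e_*$ is attained. The following substitute is enough.

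\begin{lemm}\label{lemm:sequence}
There are minimizers $\Omega_j$ with $\cE(\Omega_j)/|\Omega_j|\to e_*$.
\end{lemm}

\begin{proof}
The function $e(V):=E(V)/V$ is continuous. By the isoperimetric inequality it tends to $\infty$ as $V\to0$. So there is a smallest point $W_j\in(0,j]$ at which $e$ attains its minimum over $(0,j]$, and $e(W_j)\to e_*$. For $0<V'<W_j$ we have
\[
E(V')+E(W_j-V')>V'e(W_j)+(W_j-V')e(W_j)=E(W_j).
\]
By \ref{M:exist} there is a minimizer of volume $W_j$.
\end{proof}

\section{The capacitary potential and the Lagrange multiplier}\label{sec:cap}

Let $\Omega$ be a minimizer. In this section we assume that its singular set is empty. Appendix \ref{app} shows that Lemma \ref{lemm:measure} and the inequalities below hold without this assumption. The equality cases are used only for $n=4$.

Let $U$ be the unbounded component of $\RR^n\setminus\overline\Omega$ and set $\Sigma:=\partial U$. This is a union of components of $\partial\Omega$, so $|\Sigma|\leq P(\Omega)$. Let $u$ solve
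\[
\Delta u=0\ \text{ in }U,\qquad u=1\ \text{ on }\Sigma,\qquad u\to0\ \text{ at infinity}.
\]
We normalize the capacity $C>0$ by the expansion
\begin{equation}\label{eq:expansion}
u=C|x|^{2-n}+O(|x|^{1-n}),
\end{equation}
which may be differentiated term by term. On $\Sigma$ we set $h:=\frac1{n-2}|\nabla u|$. The Hopf lemma gives $h>0$.

\begin{lemm}\label{lemm:measure}
We have $\int_\Sigma h=\sigma C$ and $\int_\Sigma v_\Omega h=\sigma|\Omega|$.
\end{lemm}

\begin{proof}
Extend $u$ by $1$ to the complement of $U$. Then $-\Delta u$ is the surface measure on $\Sigma$ with density $(n-2)h$, so
\[
u(x)=\frac1\sigma\int_\Sigma\frac{h(y)}{|x-y|^{n-2}}\,dy.
\]
Letting $|x|\to\infty$ gives the first identity. Integrating over $\Omega$, where $u=1$, gives the second.
\end{proof}

The next two inequalities follow from the monotonicity formulas of Agostiniani--Mazzieri \cite{AM}. We give a direct proof, by a divergence identity of the type introduced by Obata \cite{Obata}, because we reuse it in Appendix \ref{app}.

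\begin{prop}[Agostiniani--Mazzieri]\label{prop:AM}
We have
\begin{equation}\label{eq:AM1}
\int_\Sigma Hh\geq(n-1)\int_\Sigma h^2
\end{equation}
and
\begin{equation}\label{eq:AM2}
\int_\Sigma h^2\geq\sigma C^{\frac{n-3}{n-2}}.
\end{equation}
If equality holds in \eqref{eq:AM1}, then $\Sigma$ is a round sphere.
\end{prop}

\begin{proof}
On $U$ define
\[
w:=u^{-\frac2{n-2}},\qquad p:=\frac{|\nabla w|}{2\sqrt w}=\frac{|\nabla u|}{n-2}\,u^{-\frac{n-1}{n-2}},\qquad T:=\nabla^2w-2p^2\Id.
\]
The equation $\Delta u=0$ becomes $\Delta w=2np^2$, so $T$ is trace-free. Differentiating gives
\[
\nabla(p^2)=\frac{T\nabla w}{2w},\qquad\Div T=2(n-1)\nabla(p^2)=(n-1)\frac{T\nabla w}{w}.
\]
Since $u^2=w^{2-n}$, it follows that
\[
\Div\big(u^2\nabla(p^2)\big)=\tfrac12\Div(w^{1-n}T\nabla w)=\tfrac12w^{1-n}|T|^2.
\]
A trace-free symmetric matrix satisfies $|T\xi|^2\leq\frac{n-1}n|T|^2|\xi|^2$. Thus
\[
|\nabla(p^2)|^2\leq\frac{n-1}n\,\frac{p^2|T|^2}w.
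\]
For $\eps>0$ the function $p_\eps:=(p^2+\eps)^{\frac12}$ is smooth in $U$, and the last two displays give
\begin{equation}\label{eq:div}
\Div(u^2\nabla p_\eps)=\frac{w^{1-n}|T|^2}{4p_\eps}-\frac{w^{2-n}|\nabla(p^2)|^2}{4p_\eps^3}\geq\frac{w^{1-n}|T|^2}{4n\,p_\eps}.
\end{equation}

We next find the boundary terms. On $\Sigma$ we have $\partial_\nu u=-(n-2)h$, and harmonicity gives $\partial_\nu|\nabla u|=-H|\nabla u|$. Hence
\begin{equation}\label{eq:bdry}
p=h,\qquad\partial_\nu p=-Hh+(n-1)h^2\qquad\text{on }\Sigma.
\end{equation}
At infinity, \eqref{eq:expansion} gives $p\to C^{-\frac1{n-2}}$ and $|\nabla p|=O(|x|^{-2})$.

Integrate \eqref{eq:div} over $U$. There is no flux at infinity. Letting $\eps\to0$, and using $p_\eps\leq p_1$ on the right-hand side, we obtain
\[
\int_\Sigma\big(Hh-(n-1)h^2\big)\geq\int_U\frac{w^{1-n}|T|^2}{4n\,p_1}.
\]
This proves \eqref{eq:AM1}. If equality holds, then $T=0$. Since $U$ is connected, $p$ is then a positive constant and $\nabla^2w=2p^2\Id$. So $w$ is a quadratic polynomial with spherical level sets. The closed hypersurface $\Sigma\subset\{w=1\}$ is therefore a round sphere.

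For \eqref{eq:AM2}, consider $Y:=(u-u^2)\nabla p_\eps+p_\eps\nabla u$. Since $u$ is harmonic,
\begin{equation}\label{eq:Y}
\Div Y=(u^{-1}-1)\Div(u^2\nabla p_\eps)\geq0.
\end{equation}
As $\eps\to0$, the flux of $Y$ out of $U$ tends to $(n-2)\int_\Sigma h^2$ along $\Sigma$, and to $-(n-2)\sigma C\cdot C^{-\frac1{n-2}}$ at infinity. The sum is nonnegative, which is \eqref{eq:AM2}.
\end{proof}

\begin{prop}\label{prop:lambda}
A minimizer $\Omega$ satisfies
\begin{equation}\label{eq:lambda-C}
\lambda\geq\frac{|\Omega|}C+(n-1)\max\left\{\frac{\sigma C}{P(\Omega)},\ C^{-\frac1{n-2}}\right\}.
\end{equation}
Consequently \eqref{eq:lambda} holds. If equality holds in \eqref{eq:lambda}, then $\Omega$ is a round ball.
\end{prop}

\begin{proof}
Multiply $H+v_\Omega=\lambda$ by $h$ and integrate over $\Sigma$. Lemma \ref{lemm:measure} and \eqref{eq:AM1} give
\[
\lambda\sigma C=\sigma|\Omega|+\int_\Sigma Hh\geq\sigma|\Omega|+(n-1)\int_\Sigma h^2.
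\]
By Cauchy--Schwarz,
\[
\int_\Sigma h^2\geq\frac{(\sigma C)^2}{|\Sigma|}\geq\frac{(\sigma C)^2}{P(\Omega)}.
\]
Together with \eqref{eq:AM2} this proves \eqref{eq:lambda-C}. Keeping the first entry of the maximum and applying AM-GM eliminates the capacity:
\[
\lambda\geq\frac{|\Omega|}C+\frac{(n-1)\sigma C}{P(\Omega)}\geq2\left(\frac{(n-1)\sigma|\Omega|}{P(\Omega)}\right)^{\frac12}.
\]
This is \eqref{eq:lambda}. Equality forces equality in \eqref{eq:AM1}, so $\Sigma$ is a round sphere. It also forces $|\Sigma|=P(\Omega)$, so $\partial\Omega=\Sigma$.
\end{proof}

\section{Binding energy per unit volume}\label{sec:binding}

\begin{proof}[Proof of Theorem \ref{theo:all-n}(i)]
Let $\Omega_j$ be the minimizers from Lemma \ref{lemm:sequence}, with multipliers $\lambda_j$. Set
\[
e_j:=\frac{\cE(\Omega_j)}{|\Omega_j|},\qquad a_j:=\frac{P(\Omega_j)}{\cE(\Omega_j)}\in(0,1).
\]
By \eqref{eq:virial} we have $n\lambda_j=(n+2-3a_j)e_j$. Thus \eqref{eq:lambda} reads
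\begin{equation}\label{eq:ej}
\left(\frac{n+2-3a_j}n\right)^2a_j\,e_j^3\geq4(n-1)\sigma.
\end{equation}
In particular $e_*=\lim e_j>0$.

Applying \eqref{eq:scale} to $\Omega_j$ gives
\[
e_*^3\leq\tfrac{27}4a_j^2(1-a_j)\,e_j^3.
\]
On $[0,1]$ the function $\frac{27}4a^2(1-a)$ is at most $1$, with equality only at $a=\frac23$. Hence $a_j\to\frac23$. Passing to the limit in \eqref{eq:ej} yields
\begin{equation}\label{eq:estar}
e_*^3\geq6(n-1)\sigma.
\end{equation}
By \eqref{eq:scale}, this is equivalent to \eqref{eq:all-n}. Finally, Lemma \ref{lemm:ball} gives
\[
\frac{6(n-1)\sigma}{e_B^3}=\frac{8(n-1)(n+2)}{9n^2}=1-\frac{(n-4)^2}{9n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
For $n=4$ we have $\sigma=2\pi^2$. So \eqref{eq:all-n} is \eqref{eq:sharp}, and $e_*^3=e_B^3=18\sigma$. In particular, balls give equality.

Conversely, suppose that $\Omega$ gives equality in \eqref{eq:sharp}. After a dilation we may assume that $P(\Omega)=2D(\Omega)$. Then $\cE(\Omega)=e_*|\Omega|$ by \eqref{eq:scale}, so $\Omega$ is a minimizer. Moreover $P(\Omega)=\frac23e_*|\Omega|$, and \eqref{eq:virial} gives $\lambda=e_*$. Therefore
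\[
\lambda^2P(\Omega)=\tfrac23e_*^3|\Omega|=12\sigma|\Omega|.
\]
This is equality in \eqref{eq:lambda}, so $\Omega$ is a round ball by Proposition \ref{prop:lambda}.

By \eqref{eq:scale}, any set attaining $e_*$ gives equality in \eqref{eq:sharp}. It is thus a ball, and its volume is $V_0$ by Lemma \ref{lemm:ball}.
\end{proof}

\section{Roundness at fixed volume}\label{sec:round}

\begin{proof}[Proof of Theorem \ref{theo:all-n}(ii)]
Write $V=|B_R|$ and $z=\omega R^3\leq\frac{2(n-1)}{n-2}$. Since $n\geq4$, we have $z\leq n-1$ and $z\leq\frac{n+2}2$. The second bound and Lemma \ref{lemm:ball} give $b(V)<2b(V/2)$, so $V<V_*$. By \ref{M:exist}, minimizers of volume $V$ exist. Let $\Omega$ be any one of them.

Define $\rho$ by $P(\Omega)=\sigma\rho^{n-1}$. The isoperimetric inequality gives $\rho\geq R$, with equality only if $\Omega$ is a ball. We claim that
\begin{equation}\label{eq:lower}
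\lambda\geq\frac V{\rho^{n-2}}+\frac{n-1}\rho.
\end{equation}
If $C\leq\rho^{n-2}$, this follows from the second entry of the maximum in \eqref{eq:lambda-C}. If $C\geq\rho^{n-2}$, we use the first entry. Since $V=zR^{n-3}\leq(n-1)\rho^{n-3}$, the function
\[
C\mapsto\frac VC+\frac{(n-1)C}{\rho^{n-1}}
\]
is increasing on $[\rho^{n-2},\infty)$. This proves \eqref{eq:lower}.

Set $t:=\rho/R\geq1$. By Lemma \ref{lemm:ball},
\[
(n+2)\cE(\Omega)\leq(n+2)b(V)=(n+2+z)\sigma R^{n-1}.
\]
Since $nV=\sigma R^n$, identity \eqref{eq:virial} gives $\lambda R\leq n+2+z-3t^{n-1}$. Combining this with \eqref{eq:lower}, we find
\[
f(t):=zt^{2-n}+(n-1)t^{-1}+3t^{n-1}\leq n+2+z=f(1).
\]
The function $f$ is strictly convex, and $f'(1)=2(n-1)-(n-2)z\geq0$. Hence $t=1$, and $\Omega$ is a round ball.
\end{proof}

\section{Proof of Theorem \ref{theo:structure}}\label{sec:large}

From now on $n=4$. In this case Theorem \ref{theo:all-n}(ii) covers exactly the volumes $V\leq V_0$. We call $\cE(\Omega)-e_*|\Omega|\geq0$ the \emph{excess} of $\Omega$.

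\begin{lemm}\label{lemm:gap}
There is $\eps_0>0$ such that every minimizer with excess less than $\eps_0$ is a round ball.
\end{lemm}

\begin{proof}
Suppose instead that $\Omega_j$ are minimizers, none of them a ball, whose excess tends to $0$. By Theorem \ref{theo:all-n}(ii) and \ref{M:non}, we have $V_0<|\Omega_j|\leq V_N$. By \ref{M:diam} we may translate the sets into a fixed ball. Their perimeters are bounded, so a subsequence converges in $L^1$ to a set $\Omega$ with $|\Omega|\geq V_0$. Under this convergence $P$ is lower semicontinuous and $D$ is continuous. Thus $\Omega$ has zero excess, and by Theorem \ref{theo:main} it is a ball of volume $V_0$.

Write $|\Omega_j|=|B_{R_j}|$ and $\hat\Omega_j:=R_j^{-1}\Omega_j$. After a translation, $|\hat\Omega_j\triangle B_1|\to0$. Moreover $\hat\Omega_j$ minimizes $P+\gamma_jD$ among sets of volume $\omega$, where $\gamma_j:=R_j^3\to3/\omega$.

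On $\partial B_R$ we have $\partial_\nu v_{B_R}=-2\omega R$. The integral operator on $\partial B_R$ with kernel $|x-y|^{-2}$ acts on spherical harmonics of degree $\ell$ by $\frac{4\omega R}{\ell+1}$. So, with $z=\omega R^3$, the second variation at $B_R$ has eigenvalues
\[
\frac{\ell(\ell+2)-3}{R^2}-2\omega R+\frac{4\omega R}{\ell+1}=\frac{\ell-1}{R^2}\left(\ell+3-\frac{2z}{\ell+1}\right).
\]
These are positive for all $\ell\geq2$ when $z<\frac{15}2$. Take $z=6$ and put $\gamma:=6/\omega$. By \ref{M:loc} and scaling, for large $j$ we have
\[
(P+\gamma D)(\hat\Omega_j)\geq(P+\gamma D)(B_1).
\]
Also $P(\hat\Omega_j)>P(B_1)$, since $\hat\Omega_j$ is not a ball. For large $j$ we have $0<\gamma_j<\gamma$, and
\[
P+\gamma_jD=\frac{\gamma_j}\gamma(P+\gamma D)+\Big(1-\frac{\gamma_j}\gamma\Big)P.
\]
Hence $(P+\gamma_jD)(\hat\Omega_j)>(P+\gamma_jD)(B_1)$, which contradicts minimality.
\end{proof}

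The existence of generalized minimizers is standard (cf.\ \cite{FL,KMN}). In our setting it has a short proof.

\begin{lemm}\label{lemm:generalized}
For every $V>0$ there is a generalized minimizer of volume $V$.
\end{lemm}

\begin{proof}
Consider decompositions $V=W_1+\dots+W_k$ with $W_i>0$ and $\sum E(W_i)=E(V)$. The trivial decomposition is one of them.

On $(0,V_0]$ the ratio $E(W)/W=b(W)/W$ is strictly decreasing. If two of the $W_i$ were at most $V_0/2$, merging them would strictly lower $\sum E(W_i)$, contradicting subadditivity. Hence $k\leq1+2V/V_0$.

Choose a decomposition with $k$ maximal. No $W_i$ can be split further, so each satisfies the strict inequality in \ref{M:exist}. Minimizers of volumes $W_1,\dots,W_k$ then form a generalized minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:structure}]
Let $X(W):=b(W)-e_*W$ be the excess of a ball of volume $W$. By Lemma \ref{lemm:ball}, $X$ is smooth and nonnegative on $(0,\infty)$, vanishes only at $V_0$, and tends to $\infty$ as $W\to\infty$.

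The derivative $b'(W)=3R^{-1}+\omega R^2$ tends to $\infty$ as $W\to0$. It is strictly decreasing for $\omega R^3<\frac32$ and strictly increasing for $\omega R^3>\frac32$. So we can fix $\tau>0$ such that $b'$ is injective on
\[
I:=(0,\tau)\cup(V_0-\tau,V_0+\tau).
\]
Fix $\eps\in(0,\eps_0)$ such that $X(W)<\eps$ implies $W\in I$.

There is $A<\infty$ with $X(W)\leq A(W-V_0)^2$ for $|W-V_0|\leq V_0/2$. If $m\geq1$ is an integer and $|V-mV_0|\leq V_0/2$, then
\[
E(V)-e_*V\leq mX(V/m)\leq\frac{A(V-mV_0)^2}m.
\]
The right-hand side is less than $\eps$ if $|V-mV_0|$ is small, or if $m$ is large. We may therefore choose $\delta$ and $V_1$ so that $E(V)-e_*V<\eps$ for all the volumes in (ii).

For $V_0\leq V\leq V_0+\delta$, taking $\delta<V_*-V_0$, a minimizer exists by \ref{M:exist}. Every such minimizer is a ball by Lemma \ref{lemm:gap}. Together with Theorem \ref{theo:all-n}(ii), this proves (i).

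Now let $V$ be as in (ii). Generalized minimizers exist by Lemma \ref{lemm:generalized}. Let $\Omega_1,\dots,\Omega_k$ be any one of them, with volumes $W_i$. By subadditivity, each $\Omega_i$ is a minimizer. Their excesses are nonnegative and sum to $E(V)-e_*V<\eps$. Hence each $\Omega_i$ is a round ball by Lemma \ref{lemm:gap}, and $W_i\in I$.

The numbers $W_i$ minimize $\sum b(W_i)$ subject to $\sum W_i=V$, so $b'(W_1)=\dots=b'(W_k)$. Since $b'$ is injective on $I$, the $W_i$ are equal. Thus $E(V)=k\,b(V/k)$. Subadditivity gives $E(V)\leq k'b(V/k')$ for every $k'\geq 1$, and \eqref{eq:profile} follows.
\end{proof}

\appendix

\section{Singular minimizers}\label{app}

Let $n\geq8$ and let $S$ be the singular set of a minimizer $\Omega$. By \ref{M:reg}, $S$ is compact and $\mathcal H^{n-2}(S)=0$. Define $U$ and $\Sigma$ as in Section \ref{sec:cap}, and let $u$ be the Perron solution. We show that Lemma \ref{lemm:measure}, \eqref{eq:AM1} and \eqref{eq:AM2} hold with the integrals taken over $\Sigma\setminus S$. The proofs of \eqref{eq:lambda-C} and \eqref{eq:lambda} then apply unchanged.

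We first show that $\nabla u$ is bounded. For $x\in U$ let $d(x):=\dist(x,\Sigma)$. A nearest point to $x$ is regular, because a minimizing tangent cone there lies in a half-space and is therefore a half-space. At such a point $H\leq\lambda$. With $\kappa:=\lambda/(n-1)>0$, Laplacian comparison gives
\[
\Delta d\leq\frac{(n-1)\kappa}{1+\kappa d}
\]
in $U$, in the sense of distributions. Hence $(1+\kappa d)^{2-n}$ is subharmonic in $U$, and
\[
(1+\kappa d)^{2-n}\leq u\leq1.
\]
In particular $0\leq1-u\leq(n-2)\kappa d$. The interior gradient estimate on the balls $B_{d(x)}(x)$ now bounds $|\nabla u|$.

The extension of $u$ by $1$ is therefore Lipschitz and superharmonic. So the measure $-\Delta u$ gives mass $O(r^{n-1})$ to balls of radius $r$, and it does not charge $S$. On $\Sigma\setminus S$ it has density $(n-2)h$. This proves Lemma \ref{lemm:measure}.

Since $\mathcal H^{n-2}(S)=0$, there are Lipschitz functions $0\leq\zeta_j\leq1$ that vanish near $S$, equal $1$ outside the $\frac1j$-neighborhood of $S$, and satisfy $\int|\nabla\zeta_j|^2\to0$. Fix $\eps>0$. The function $p_\eps$ is bounded in $U$. Because $H=\lambda-v_\Omega$ is bounded, \eqref{eq:bdry} shows that $\partial_\nu p_\eps$ is bounded on $\Sigma\setminus S$. Multiplying \eqref{eq:div} by $\zeta_j^2p_\eps$, integrating by parts and using Young's inequality, we get
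\[
\int_U\zeta_j^2u^2|\nabla p_\eps|^2\leq4\int_Up_\eps^2|\nabla\zeta_j|^2+2\int_{\Sigma\setminus S}p_\eps|\partial_\nu p_\eps|.
\]
The right-hand side is bounded independently of $j$.

Finally, multiply \eqref{eq:div} and \eqref{eq:Y} by $\zeta_j^2$ and integrate over $U$. The terms containing $\nabla\zeta_j$ are bounded by a constant times
\[
\int_U\zeta_j|\nabla\zeta_j|\,(1+|\nabla p_\eps|).
\]
The supports of $\nabla\zeta_j$ lie in a fixed bounded set, on which $u$ is bounded below by a positive constant. So these terms tend to $0$ by Cauchy--Schwarz. The boundary terms converge by dominated convergence. Letting $j\to\infty$ and then $\eps\to0$ gives \eqref{eq:AM1} and \eqref{eq:AM2}.

\end{document}
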